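\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\renewcommand{\P}{\mathrm{P}}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A commutation relation for the $(\alpha,\gamma)$-chain]
{A commutation relation for the down-up chain on multifurcating trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S{\o}rensen's theorem that the
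$(\alpha,\gamma)$-chain on labelled multifurcating trees converges to the
$(\alpha,\gamma)$-distribution. The proof compares the down-step before
and after the insertion of a single leaf. It needs no planar structure,
covers all parameters and initial states at once, and shows that order
$n^2$ steps suffice. We also show that the accompanying statement, that
the projection to decorated $[k]$-trees is Markovian, is false when
$3\le k\le n-2$ and $\alpha<1$. We prove it for $k\le2$ and $k=n-1$, and
prove corrected versions for every $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, and let $\T_{[n]}$ be the set of non-planar
trees that have a root of degree $1$, leaves labelled by $[n]$, and no
vertex of degree $2$. The edges and branch points of $\bt\in\T_{[n]}$ are
its \emph{parts}, and they form the set $\ins(\bt)$. A down-up chain on
$\T_{[n]}$ removes a leaf and then attaches a new one to a random part.
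The basic example is the Aldous chain on binary trees~\cite{Aldous}, in
which both choices are uniform.

Fix $0\le\gamma\le\alpha\le1$. The \emph{$(\alpha,\gamma)$-growth process}
$(T_n)_{n\ge1}$ of Chen, Ford and Winkel~\cite{CFW} attaches leaf $n+1$ to
a part $x$ of $T_n$ chosen with probability proportional to
\[
 w_x=\begin{cases}
 1-\alpha&\text{for a leaf edge,}\\
 \gamma&\text{for any other edge,}\\
 (c-1)\alpha-\gamma&\text{for a branch point with $c$ children.}
 \end{cases}
\]
Here $T_1$ and $T_2$ are the only trees of their sizes. Let $q_n$ be the
law of $T_n$. The labels of $T_n$ are in general not exchangeable, so a
down-step that preserves these laws has to treat labels with care. Forman,
Pal, Rizzolo and Winkel~\cite{FPRW} found a suitable label swap in the
binary case $\gamma=\alpha$. S{\o}rensen~\cite{Sor} extended it as follows.

\begin{defi}[$(\alpha,\gamma)$-chain]\label{def:chain}
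Let $n\ge2$. The chain $(T_n(m))_{m\ge0}$, with kernel $K_n$, moves from
$\bt\in\T_{[n]}$ in four stages.
\begin{enumerate}
\item Choose a leaf $I=i$ uniformly. Let $v$ be its parent and $c$ the
number of children of $v$.
\item Search for a label $\tilde I$.
\begin{itemize}[leftmargin=.5cm]
\item If $c=2$, put $\tilde I=\max\{i,a,b\}$. Here $a$ is the least label
in the other subtree of $v$, and $b$ is the least label that descends from
the parent of $v$ but not from $v$. If that parent is the root, $b=0$.
\item If $c\ge3$, let $i_1<\dots<i_c$ be the least labels of the subtrees
of $v$, and let $h$ be the larger of $3$ and the rank of $i$ among them.
Take
\begin{equation}\label{eq:search}
 \tilde I=\begin{cases}
 i_h&\text{with probability }
     \dfrac{(h-2)\alpha-\gamma}{(c-2)\alpha-\gamma},\\[3mm]
 i_l&\text{with probability }
     \dfrac{\alpha}{(c-2)\alpha-\gamma},\quad h<l\le c.
 \end{cases}
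\end{equation}
If the denominator vanishes, so do the numerators, and we take
$\tilde I=i_h$.
\end{itemize}
\item Exchange the labels $i$ and $\tilde I$, remove the leaf now labelled
$\tilde I$, and lower every label above $\tilde I$ by one.
\item Attach leaf $n$ by the growth rule.
\end{enumerate}
\end{defi}

Formula~\eqref{eq:search} corrects a misprint
in~\cite[Definition~1.1]{Sor}; see Remark~\ref{rem:misprint}. Our main
purpose is a short proof of~\cite[Theorem~1.2]{Sor}, which we obtain with
a rate.

\begin{thm}\label{thm:main}
Let $0\le\gamma\le\alpha\le1$ and $n\ge2$. The law $q_n$ is invariant for
the $(\alpha,\gamma)$-chain, and for every initial distribution
\[
 \bigl\|\P(T_n(m)\in\cdot\,)-q_n\bigr\|_{\mathrm{TV}}
 \le\frac{3n^2}{4m},\qquad m\ge1.
\]
In particular, $T_n(m)$ converges in distribution to $T_n$ as
$m\to\infty$.
\end{thm}

The second subject of~\cite{Sor} is projection. Fix $k\le n$. The
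\emph{shape} of $\bt\in\T_{[n]}$ is the tree $\bs\in\T_{[k]}$ left after
removing the leaves $k+1,\dots,n$. Its branch points are branch points of
$\bt$, and its edges are paths in $\bt$. The \emph{colour} of a part $x$
of $\bt$ is the first part of $\bs$ met on the way from $x$ (inclusive) to
the root. A leaf has the colour of its edge. The \emph{collapsed tree}
$\pi^*(\bt)$ records the shape and the colour of each leaf. The
\emph{decorated tree} $\pi^\bullet(\bt)$ records the shape and only the
number of leaves of each colour.

We also regard $\pi^*$ and $\pi^\bullet$ as kernels. For values of
positive probability, let $\Pi^*(\bt^*,\cdot)$ and $\Pi^\bullet(y,\cdot)$
be the laws of $T_n$ given $\pi^*(T_n)=\bt^*$ and given
$\pi^\bullet(T_n)=y$, respectively. Put $Y(m)=\pi^\bullet(T_n(m))$.
Theorem~1.4 of~\cite{Sor} asserts the following for all $1\le k<n$.
\begin{enumerate}
\item[(M)] For every $y$, if $T_n(0)\sim\Pi^\bullet(y,\cdot)$, then $Y$ is
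a Markov chain with kernel $K^\bullet=\Pi^\bullet K_n\pi^\bullet$.
\end{enumerate}
This is not true in general.

\begin{prop}\label{prop:counter}
If $\alpha<1$ and $3\le k\le n-2$, then \textup{(M)} fails. Moreover, $Y$
is not a Markov chain when $T_n(0)\sim q_n$.
\end{prop}

The obstruction is the relabelling. When $\tilde I\le k$, leaf $k+1$
becomes leaf $k$ and enters the shape. Its colour then matters, and the
past of $Y$ carries information about that colour. The proof
of~\cite[Lemma~8.2]{Sor} overlooks this dependence. The projection theorem
of~\cite{FPRW} concerns a chain without relabelling and is unaffected. We
prove the following in place of (M).

\begin{thm}\label{thm:proj}
Let $1\le k<n$, and let the law of $T_n(0)$ be a mixture of the laws
$\Pi^*(\bt^*,\cdot)$, such as $\Pi^\bullet(y,\cdot)$ or $q_n$.
\begin{enumerate}
\item The process $(\pi^*(T_n(m)))_{m\ge0}$ is a Markov chain with kernel
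$\Pi^*K_n\pi^*$.
\item The process $Y$, killed at the first transition with
$\tilde I\le k$, is a Markov chain with sub-Markov kernel
$\Pi^\bullet K_n^\circ\pi^\bullet$. Here $K_n^\circ$ is $K_n$ restricted
to the event $\{\tilde I>k\}$.
\item If $k\le2$ or $k=n-1$, then $Y$ itself is a Markov chain with kernel
$K^\bullet$.
\end{enumerate}
\end{thm}

Thus, for $\alpha<1$, we prove (M) in every case in which it is true.

The proof of Theorem~\ref{thm:main} in~\cite{Sor} lifts both the growth
process and the chain to semi-planar trees. It describes each outcome of
the search as a constraint on the growth history, and it returns to
non-planar trees through ordered Chinese restaurant processes. We use
instead one identity for a single insertion, Lemma~\ref{lem:key}. Summed
over all parts, it gives a commutation relation between the up-step and
the down-step, and hence Theorem~\ref{thm:main}. Summed over the parts of
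one colour, it gives Theorem~\ref{thm:proj}(i) by induction, without the
internal structures and auxiliary growth processes
of~\cite[Section~7]{Sor}.

Several ingredients come from earlier work. That the insertions which
disturb the search have total weight $1$ is the key observation
in~\cite[Lemma~4]{FPRW} and, for semi-planar trees,
in~\cite[Lemma~4.5]{Sor}. Lemma~\ref{lem:key} is a one-step, non-planar
form of it. The expansion of the powers of a down-up kernel by means of a
commutation relation is due to Fulman~\cite{Ful1,Ful2}. F\'eray and
Rivera-Lopez~\cite{FRL} derive ergodicity and scaling limits from such
relations, with the unlabelled Aldous chain among their examples. For the
mixing time of the labelled Aldous chain, see F\'eray and
Teyssier~\cite{FT}. Finally, we follow~\cite{FPRW,Sor} in passing through
collapsed trees, first by intertwining~\cite{RP} and then by
lumping~\cite{KS}. The proofs below use no result from these papers.

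The paper is organised as follows. Section~\ref{sec:prelim} fixes
notation, and Section~\ref{sec:comm} proves Theorem~\ref{thm:main}. The
rest concerns projections. Section~\ref{sec:collapsed} treats collapsed
trees, and Section~\ref{sec:decorated} treats decorated trees and gives
the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
Let $e_v$ be the edge from a vertex $v$ to its parent. For
$\bt\in\T_{[n]}$ and $x\in\ins(\bt)$, let $\bt\oplus x$ be the result of
attaching leaf $n+1$ to $x$. If $x$ is an edge, it is first subdivided by
a new branch point. We count the edge of the one-leaf tree as a leaf edge.
Each insertion raises the total weight by $1$, so the weights of $\bt$ sum
to $n-\alpha$.

Let $n\ge2$, and let leaf $i$ have parent $v$ with $c$ children. Removing
this leaf gives a tree $\bt-i$. The part $e_i$ is \emph{lost}. If $c=2$,
then $v$ and $e_v$ are lost too, and the edge from the sibling of $i$ is
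extended to the parent of $v$. All other parts are \emph{retained}, and we
identify them with the parts of $\bt-i$. Define $u_x=u_x(\bt,i)$ by
\[
 (u_{e_i},u_v,u_{e_v})=\begin{cases}
 (1-\alpha,\ \alpha-\gamma,\ \gamma)&\text{if }c=2,\\
 (1-\alpha,\ \alpha,\ 0)&\text{if }c\ge3,
 \end{cases}
\]
and $u_x=0$ elsewhere. This is the weight that disappears with the leaf: a
lost part has $u_x=w_x$, and a retained part has weight $w_x-u_x$ in
$\bt-i$. Note that $\sum_xu_x=1$.

\subsection{Down-steps and up-steps}
Let $p_{ij}(\bt)$ be the probability that the search from leaf $i$ returns
$j$. It vanishes for $j<i$. Let $d_{ij}\bt\in\T_{[n-1]}$ be the result of
stage (iii) with $\tilde I=j$. It is $\bt-i$ with different labels. We let
matrices act on measures from the right, and set
\[
 \delta_{\bt}U_n=\sum_{x\in\ins(\bt)}w_x\,\delta_{\bt\oplus x},\qquad
 \delta_{\bt}D_{ij}=p_{ij}(\bt)\,\delta_{d_{ij}\bt},\qquad
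 D_n=\sum_{1\le i\le j\le n}D_{ij}.
\]
The Markov kernels $\bar U_n$ and $\bar D_n$ of the up-step and the
down-step from $\T_{[n]}$ satisfy $U_n=(n-\alpha)\bar U_n$ and
$D_n=n\bar D_n$. Hence
\[
 K_n=\bar D_n\bar U_{n-1},\qquad D_nU_{n-1}=\lambda_nK_n,
 \qquad\text{where }\lambda_n=n(n-1-\alpha).
\]

\begin{rem}\label{rem:misprint}
The probabilities printed in~\cite[Definition~1.1]{Sor} do not sum to one.
The law intended there is specified in the proof
of~\cite[Proposition~5.2]{Sor}. For $l=h+1,\dots,c$ in turn, the $l$th
subtree becomes the relevant neighbour of leaf $i$ with probability
$\alpha/((l-2)\alpha-\gamma)$. The search returns $i_l$ for the last such
$l$, or $i_h$ if there is none. The resulting products telescope
to~\eqref{eq:search}.
\end{rem}

\section{A commutation relation}\label{sec:comm}

\begin{lemma}\label{lem:key}
Let $n\ge2$, $\bt\in\T_{[n]}$ and $x\in\ins(\bt)$. Then, with
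$u_x=u_x(\bt,i)$,
\begin{equation}\label{eq:key}
 w_x\,\delta_{\bt\oplus x}D_{ij}=\begin{cases}
 p_{ij}(\bt)\,(w_x-u_x)\,\delta_{(d_{ij}\bt)\oplus x}
   &\text{if }i\le j\le n,\\
 u_x\,\delta_{\bt}&\text{if }i<j=n+1,\\
 w_x\,\delta_{\bt}&\text{if }i=j=n+1.
 \end{cases}
\end{equation}
The first expression is read as $0$ if $x$ is lost.
\end{lemma}

\begin{proof}
The search from leaf $n+1$ returns $n+1$, which gives the third line. Let
$i\le n$, with parent $v$ and number of children $c$ taken in $\bt$. We
claim that
\begin{equation}\label{eq:p}
 w_x\,p_{ij}(\bt\oplus x)=(w_x-u_x)\,p_{ij}(\bt)\quad(j\le n),
 \qquad w_x\,p_{i,n+1}(\bt\oplus x)=u_x.
\end{equation}
\begin{itemize}[leftmargin=.6cm]
\item Suppose $x$ is lost, so that $u_x=w_x$. According as $x$ is $e_i$,
$v$ or $e_v$, the search in $\bt\oplus x$ has $a=n+1$, $i_3=n+1$ or
$b=n+1$. It therefore returns $n+1$.
\item Suppose $x=v$ and $c\ge3$, so that $u_x=\alpha$. The denominator
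in~\eqref{eq:search} is $w_v$ for $\bt\oplus v$ and $w_v-\alpha$ for
$\bt$. The numerators agree, apart from one more numerator $\alpha$ for
$i_{c+1}=n+1$.
\item Otherwise $u_x=0$, and the insertion changes neither $c$ nor any of
the least labels used by the search.
\end{itemize}
This proves~\eqref{eq:p}, and it remains to identify the trees. If $x$ is
retained, then inserting at $x$ commutes with removing leaf $i$, so
$d_{ij}(\bt\oplus x)=(d_{ij}\bt)\oplus x$ for $j\le n$. If $u_x>0$, then
either $n+1$ is a sibling of $i$ in $\bt\oplus x$, or $c=2$ and $x=e_v$.
In both cases, once leaf $i$ is removed, leaf $n+1$ sits where $i$ sat in
$\bt$. Hence $d_{i,n+1}(\bt\oplus x)=\bt$.
\end{proof}

\begin{cor}\label{cor:comm}
For $n\ge2$ we have
$U_nD_{n+1}=D_nU_{n-1}+(\lambda_{n+1}-\lambda_n)\id$.
\end{cor}

\begin{proof}
Sum~\eqref{eq:key} over $x$, $i$ and $j$. The first line gives
$\delta_{\bt}D_nU_{n-1}$, because $w_x-u_x$ is the weight of $x$ in
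$d_{ij}\bt$. The second gives $n\delta_{\bt}$ and the third gives
$(n-\alpha)\delta_{\bt}$. Finally, $2n-\alpha=\lambda_{n+1}-\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\T_{[2]}$ has one element, we may assume $n\ge3$. Take
Corollary~\ref{cor:comm} at level $r\ge2$ and multiply on the right by
$\bar U_r$. This gives
\[
 \lambda_{r+1}\bar U_r(K_{r+1}-\id)=\lambda_r(K_r-\id)\bar U_r.
\]
By iteration, $G_r=\bar U_r\cdots\bar U_{n-1}$ satisfies
\begin{equation}\label{eq:G}
 \lambda_nG_r(K_n-\id)=\lambda_r(K_r-\id)G_r,\qquad 2\le r\le n.
\end{equation}
Let $M_r=\bar D_n\cdots\bar D_{r+1}G_r$ be the kernel that goes down to
$r$ leaves and then grows back to $n$. Then $M_n=\id$, and every row of
$M_2$ equals $q_n$. Multiply~\eqref{eq:G} on the left by
$\bar D_n\cdots\bar D_{r+1}$. As $K_2=\id$ and
$K_r=\bar D_r\bar U_{r-1}$, we obtain
\[
 M_2K_n=M_2,\qquad
 M_rK_n=\Bigl(1-\frac{\lambda_r}{\lambda_n}\Bigr)M_r
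        +\frac{\lambda_r}{\lambda_n}M_{r-1}\quad(3\le r\le n).
\]
The first identity says that $q_n$ is invariant. Let $(N_m)$ be the chain
that starts at $n$, moves from $r\ge3$ to $r-1$ with probability
$\lambda_r/\lambda_n$, and otherwise stays where it is. By induction on
$m$,
\[
 K_n^m=\sum_{r=2}^n\P(N_m=r)\,M_r.
\]
The total variation distance is therefore at most $\P(N_m>2)$. The mean
time for $N$ to reach $2$ is
\[
 \sum_{r=3}^n\frac{\lambda_n}{\lambda_r}
 \le n^2\sum_{r\ge3}\frac1{r(r-2)}=\frac{3n^2}4,
\]
and Markov's inequality completes the proof.
\end{proof}

\section{Projecting to collapsed trees}\label{sec:collapsed}

For $k=1$ both projections are constant and $\tilde I>k$ always, so
Theorem~\ref{thm:proj} is trivial. From now on, fix $k\ge2$. We call the
labels $i,a,b$, or $i_1,\dots,i_c$, the \emph{candidates} of the search
from $i$. We will use the following immediate property of colours.
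\begin{enumerate}
\item[(C)] An insertion at a part of colour $z$ creates only parts of
colour $z$ and raises the total weight of that colour by $1$. The parts of
other colours and their weights are unchanged.
\end{enumerate}

\begin{lemma}\label{lem:colours}
Let $n>k$, let $\bt\in\T_{[n]}$ have shape $\bs$, and let $i\in[n]$.
\begin{enumerate}
\item All candidates larger than $k$ have the same colour.
\item The sum of $u_x(\bt,i)$ over the parts $x$ of a given colour depends
only on $\pi^*(\bt)$ and $i$.
\item Suppose $p_{ij}(\bt)>0$, and let $\bs'$ be the shape of $d_{ij}\bt$.
There is a map $\phi\colon\ins(\bs')\to\ins(\bs)$ such that each retained
part of colour $z'$ in $d_{ij}\bt$ has colour $\phi(z')$ in $\bt$. Both
$\bs'$ and $\phi$ depend only on $\pi^*(\bt)$, $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $c$ be as before. A candidate larger than $k$ is the least
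label in a subtree, or union of subtrees, with no label in $[k]$. It
therefore has the colour of $v$ or, in the case of $b$, the colour of
$e_v$. We distinguish two cases, and $\pi^*(\bt)$ and $i$ determine which
one applies.

\textbf{Case A: $i>k$, or another leaf has the colour of $i$.}
The parts $e_i$ and $v$ have the colour of leaf $i$. If $c=2$, so does
$e_v$, since $v$ is then not a branch point of $\bs$. This gives (i) and
(ii). Also $j>k$: either $j\ge i>k$, or $i\le k$ and the other subtrees of
$v$ have no label in $[k]$. So the swap takes place within one colour and
deletes a label larger than $k$. Thus (iii) holds with $\bs'=\bs$ and
$\phi=\id$.

\textbf{Case B: $i\le k$, and no other leaf has the colour of $i$.}
Now $v$ is a branch point of $\bs$. Let $f_i$ and $f_v$ be the edges of
$\bs$ from $i$ and $v$ towards the root. The parts $e_i,v,e_v$ have
colours $f_i,v,f_v$. We have $c=2$ exactly when $v$ has two children in
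$\bs$ and no leaf has colour $v$, which gives (ii). If $c=2$, then
$i,a\le k$, which gives (i). For (iii) there are three possibilities.
\begin{itemize}[leftmargin=.6cm]
\item Suppose $j>k$ and $c\ge3$. The subtree of $v$ that contained $j$ now
contains $i$, and its colour changes from $v$ to $f_i$. So $\bs'=\bs$, and
$\phi$ sends $f_i$ to $v$ and fixes the other colours.
\item Suppose $j>k$ and $c=2$. Then $j=b$, and the parent of $v$ replaces
$v$ in the shape. So $\bs'=\bs$, and $\phi$ sends $f_i,v,f_v$ to $f_v$ and
fixes the other colours.
\item Suppose $j\le k$. Then $\bs'=d_{ij}(\bs\oplus z)$, where $z$ is the
colour of leaf $k+1$, and $\bs'-k$ is $\bs-i$ up to labels. If $v$ has two
children in $\bs$, then $j\le k$ forces $c=2$ and $b\le k$, so the path
$f_v$ is the single edge $e_v$. Hence, whatever the degree of $v$, the
colour of every retained part of $\bt$ is a part of $\bs-i$. Let
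$\phi(z')$ be the first part of $\bs'-k$ met on the way from $z'$ to the
root.\qedhere
\end{itemize}
\end{proof}

Define $U^z$ like $U_n$, but summing only over parts of colour $z$. Write
a collapsed tree as $\bt^*=(\bs,z_{k+1},\dots,z_n)$, where $z_l$ is the
colour of leaf $l$, and put
\[
 \mu[\bt^*]=\delta_{\bs}U^{z_{k+1}}\cdots U^{z_n}.
\]
This measure is carried by the fibre $\{\pi^*=\bt^*\}$. It gives each tree
there the product of the weights used to grow it from $\bs$. On that
fibre, $q_n$ equals $\mu[\bt^*]$ times
$q_k(\bs)/\prod_{r=k}^{n-1}(r-\alpha)$.

Let $V_n$ be the linear span of the measures $\mu[\bt^*]$ on $\T_{[n]}$.
It contains the initial laws in Theorem~\ref{thm:proj} and is closed under
restriction to fibres of $\pi^*$ or $\pi^\bullet$. By definition,
$V_nU_n\subseteq V_{n+1}$.

\begin{prop}\label{prop:span}
For $n>k$ and $1\le i\le j\le n$ we have $V_nD_{ij}\subseteq V_{n-1}$.
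Consequently $K_n$ and $K_n^\circ$ map $V_n$ into itself.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=k+1$ holds because $V_k$ contains
every measure on $\T_{[k]}$. The space $V_{n+1}$ is spanned by the
measures $\mu U^z$, where $\mu=\mu[\bt^*]\in V_n$. Sum~\eqref{eq:key} over
the parts $x$ of colour $z$, and integrate against $\mu$. If $j=n+1$, then
$\mu U^zD_{ij}$ is a multiple of $\mu$. This follows from
Lemma~\ref{lem:colours}(ii) when $i\le n$, and from (C) when $i=n+1$. If
$j\le n$, then either $p_{ij}$ vanishes on the fibre of $\bt^*$ and
$\mu U^zD_{ij}=0$, or Lemma~\ref{lem:colours}(iii) gives
\[
 \mu U^zD_{ij}=\sum_{z':\,\phi(z')=z}\mu D_{ij}U^{z'}.
\]
This lies in $V_n$, since $\mu D_{ij}\in V_{n-1}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}\textup{(i)}]
Fix a history $\bt_0^*,\dots,\bt_m^*$ of positive probability, and let
\[
 \nu_m=\P\bigl(T_n(m)\in\cdot\,,\ \pi^*(T_n(l))=\bt_l^*
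        \text{ for }0\le l\le m\bigr).
\]
For $m\ge1$, this is the restriction of $\nu_{m-1}K_n$ to the fibre of
$\bt_m^*$. Hence $\nu_m\in V_n$ by induction, and so $\nu_m$ is a multiple
of $\mu[\bt_m^*]$. The chain stays in the support of the invariant law
$q_n$, so $\Pi^*(\bt_m^*,\cdot)$ is defined, and it is the law of $T_n(m)$
given the history. Applying $K_n\pi^*$ proves the claim.
\end{proof}

\section{Projecting to decorated trees}\label{sec:decorated}

\begin{proof}[Proof of Theorem~\ref{thm:proj}\textup{(ii)} and
\textup{(iii)}]
Let $\bt_1^*$ and $\bt_2^*$ have the same decorated tree $y$. As
in~\cite[Section~8]{Sor}, let $\sigma$ be the permutation of $[n]$ that
maps the labels of each colour in $\bt_1^*$ increasingly onto those of the
same colour in $\bt_2^*$. It fixes $[k]$ pointwise. By (C), the
relabelling $\bt\mapsto\sigma\bt$ carries $\mu[\bt_1^*]$ to
$\mu[\bt_2^*]$.

Let $\pi^*(\bt)=\bt_1^*$. Each set of labels whose minimum enters the
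search either meets $[k]$ or has a single colour, so $\sigma$ maps
candidates to candidates. It preserves their order by
Lemma~\ref{lem:colours}(i). Hence
$p_{\sigma(i)\sigma(j)}(\sigma\bt)=p_{ij}(\bt)$. If $j>k$, the two
resulting trees differ only in the placement of labels larger than $k$, so
they have the same decorated tree. By (C), this determines the law of the
decorated tree after the up-step. Therefore
\begin{equation}\label{eq:lump}
 \mu[\bt_1^*]K_n^\circ\pi^\bullet=\mu[\bt_2^*]K_n^\circ\pi^\bullet.
\end{equation}
The two measures also have the same mass. It follows that
$\nu K_n^\circ\pi^\bullet$ is the same for all probability measures
$\nu\in V_n$ carried by the fibre of $y$. One such measure is
$\Pi^\bullet(y,\cdot)$. By the induction used for (i), another is the law
of $T_n(m)$ given no killing so far and any history of $Y$ ending in
$Y(m)=y$. This proves (ii).

For (iii) it suffices to prove~\eqref{eq:lump} with $K_n$ in place of
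$K_n^\circ$. If all labels larger than $k$ have the same colour, then
$\bt_1^*=\bt_2^*$ and there is nothing to prove. This covers $k=n-1$. If
$k=2$, then $\tilde I\le2$ requires $c=2$, $\{i,a\}=\{1,2\}$ and $b=0$, in
which case all labels larger than $2$ have the colour of leaf $a$. So for
every other $y$, the kernels $K_n$ and $K_n^\circ$ agree on the fibre of
$y$.
\end{proof}

In the next proof, $(A,B)$ denotes the tree whose first branch point, the
one next to the root, has exactly the two subtrees $A$ and $B$.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take the shape $\bs=(1,(2,\dots(k-1,k)\dots))$. Let $y_0$ be the decorated
tree in which all $n-k$ further leaves have the colour of leaf $k$. Let
$y_1$ be obtained by giving one of them the colour of leaf $1$ instead.
Since $k\ge3$, trees in the two fibres have the forms
\[
 (1,(2,R))\qquad\text{and}\qquad((1,l),(2,R)),\quad l>k,
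\]
respectively. Here $R$ has least label $3$ and at least two leaves. Leaf
edges have positive weight, so $y_0$ and $y_1$ have positive probability
under $q_n$, and every $l>k$ has positive probability under
$\Pi^\bullet(y_1,\cdot)$. Let $E$ be the set of decorated trees in whose
shape leaf $1$ is not a child of the first branch point.

Start from $\Pi^\bullet(y_0,\cdot)$ or from $q_n$. The event
$H=\{Y(0)=y_0,\ Y(1)=y_1\}$ has positive probability, since we may remove
leaf $n$ and attach it to the edge of leaf $1$. Whichever leaf is removed
from $(1,(2,R))$, the first branch point of the result has a child that is
a leaf. Removing leaf $n$ from $((1,l),(2,R))$ gives such a tree only if
$l=n$. So on $H$ the tree $T_n(1)$ has the form $((1,n),(2,R))$.

The next down-step gives a tree $(1,R')$ if $I\in\{1,n\}$, and a tree
$((1,n-1),R')$ otherwise. Since $n-1>k$ and the up-step preserves the
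shape,
\[
 \P(Y(2)\in E\mid H)=0.
\]
On the other hand, selecting $I=2$ in $((1,k+1),(2,R))$ gives $a=3$, $b=1$
and $\tilde I=3$. The result is a tree $((1,k),R')$ with leaf $2$ in $R'$.
Hence $K^\bullet(y_1,E)>0$, which contradicts (M). In stationarity we have
$\P(Y(2)\in E\mid Y(1)=y_1)=K^\bullet(y_1,E)>0$, so $Y$ is not a Markov
chain.
\end{proof}

\begin{rem}
Statement (M) holds for every $k$ if the chain is modified in a way that
depends on $k$. After each transition, rearrange the colours
$(z_{k+1},\dots,z_n)$ uniformly at random and apply the corresponding
relabelling $\sigma$. This keeps the decorated tree $y$ and turns each
$\mu[\bt^*]$ into a multiple of $\Pi^\bullet(y,\cdot)$. By
Proposition~\ref{prop:span} and induction, the modified tree at time $m$
has law $\Pi^\bullet(Y(m),\cdot)$ given the history of $Y$. Its projection
is therefore a Markov chain with kernel $K^\bullet$.
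\end{rem}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
Mixing time for a Markov chain on cladograms.
\emph{Combin. Probab. Comput.} 9 (2000), 191--204.

\bibitem{CFW}
B.~Chen, D.~Ford and M.~Winkel.
A new family of Markov branching trees: the alpha-gamma model.
\emph{Electron. J. Probab.} 14 (2009), 400--430.

\bibitem{FRL}
V.~F\'eray and K.~Rivera-Lopez.
Up-down chains and scaling limits: application to permuton- and
graphon-valued diffusions. arXiv:2512.20338, 2025.

\bibitem{FT}
V.~F\'eray and L.~Teyssier.
The Aldous chain on cladograms mixes in order $n^2$ steps.
arXiv:2609.16955, 2026.

\bibitem{FPRW}
N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel.
Projections of the Aldous chain on binary trees: intertwining and
consistency. \emph{Random Structures Algorithms} 57 (2020), 745--769.
arXiv:1802.00862.

\bibitem{Ful1}
J.~Fulman.
Commutation relations and Markov chains.
\emph{Probab. Theory Related Fields} 144 (2009), 99--136.

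\bibitem{Ful2}
J.~Fulman.
Mixing time for a random walk on rooted trees.
\emph{Electron. J. Combin.} 16 (2009), R139.

\bibitem{KS}
J.~G. Kemeny and J.~L. Snell.
\emph{Finite Markov Chains}. Van Nostrand, 1960.

\bibitem{RP}
L.~C.~G. Rogers and J.~W. Pitman.
Markov functions. \emph{Ann. Probab.} 9 (1981), 573--582.

\bibitem{Sor}
F.~S{\o}rensen.
A down-up chain with persistent labels on multifurcating trees.
arXiv:2008.02761, 2020. All statements and numbers cited here refer to this
arXiv text.

\end{thebibliography}

\end{document}
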